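# A short proof of the existence of maximally nonassociative quasigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Drápal–Wanless existence theorem for maximally nonassociative quasigroups. A single construction, which turns examples of orders $m$ and $t$ into one of order $9m+t$, replaces the classification of quadratic orthomorphisms, the Weil bound and the large computer search. It also settles the two infinite families of orders that were left open: examples exist for every order $n>182$.

## 1. Introduction

A *quasigroup* is here a finite set with an operation whose table is a Latin square. It is *idempotent* if $xx=x$ for all $x$. A triple $(x,y,z)$ is *associative* if $(xy)z=x(yz)$, and *constant* if $x=y=z$. A quasigroup is *maximally nonassociative*, or an *MNQ*, if all its associative triples are constant.

### Previous results

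Kepka [7] showed that a quasigroup of order $n$ has at least $n$ associative triples. Grošek and Horák [6] conjectured that there is no MNQ of order greater than 1. Drápal and Valent [3] found one of order 9, and Drápal and Lisoněk [2] found an infinite family. The strongest result I know of is the following.

**Theorem A** (Drápal and Wanless [4]). *An MNQ of order $n$ exists for all $n\ge 9$, with the possible exception of $n\in\{11,12,15,40,42,44,56,66,77,88,90,110\}$ and of orders $2p_1$ or $2p_1p_2$ for odd primes $p_1\le p_2<2p_1$.*

The main difficulty is the prime orders. The proof in [4] has these ingredients:

1. a product construction and some explicit small examples;
2. a classification of the quadratic orthomorphisms that give MNQs;
3. the Weil bound, applied separately for $q\equiv1$ and $q\equiv 3\pmod 4$;
4. a computer search through more than 100,000 fields, of orders up to 3,219,456.

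Lisoněk [8] treated prime orders independently by the same method, with a search up to $2.4\cdot10^6$. The later paper [5] finds the density of suitable quadratic orthomorphisms, again by the Weil bound.

### What is new

Put
$$E_1=\{11,12,15,40,44,56,77,88\},$$
$$\begin{aligned}E_2=\{&10,14,18,22,26,30,34,38,42,46,50,58,62,66,70,74,\\&82,86,94,98,106,110,118,122,142,146,154,158,178,182\}.\end{aligned}$$

**Theorem B.** *An MNQ of order $n$ exists for every $n\ge9$ outside $E_1\cup E_2$. In particular, one exists for every $n>182$.*

Theorem B contains Theorem A. Indeed, the members of $E_1$ and the numbers $42,66,110$ are listed in Theorem A. The numbers $18,30,50,70,98,154,182$ have the excluded form $2p_1p_2$. Every other member of $E_2$ is twice an odd prime.

We replace ingredients 2–4 by one elementary lemma (Lemma 3) and one printed table (Table 1). The lemma is additive, so it reaches prime orders by induction.

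Two things are kept from [4]: the product construction, which is proved again in §2, and some explicit small examples. A finite check remains, because the induction starts from 49 examples, which we call *seeds*. All are printed in §4 and can be tested directly against the definition. No lemma or theorem of [4] is assumed.

## 2. The product rule

In an idempotent quasigroup, a nonconstant associative triple $(u,v,w)$ satisfies
$$u\ne v,\qquad v\ne w,\qquad uv\ne w,\qquad u\ne vw. \tag{1}$$
Indeed, if $u=v$ then $uw=u(uw)$, so $uw=w=ww$ and $u=w$. If $u=vw$ then $(uv)w=uu=vw$, so $uv=v=vv$ and $u=v$. The other two cases are mirror images.

The next lemma is the construction of [4, §2], with more freedom in the constants.

**Lemma 1.** *Let $U$ be an idempotent quasigroup, and let $A$ be an abelian group whose underlying set also carries an MNQ operation $\cdot$. Suppose that $c:U\times U\to A$ satisfies*
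$$c(u,v)+c(uv,w)\ne c(v,w)+c(u,vw) \tag{2}$$
*for every nonconstant associative triple $(u,v,w)$ of $U$. Then*
$$(u,r)\circ(v,s)=\begin{cases}(u,\ r\cdot s)&\text{if }u=v,\\ (uv,\ r+s+c(u,v))&\text{if }u\ne v\end{cases}$$
*makes $U\times A$ an MNQ. Condition (2) holds for $c(u,v)=j(u)$ whenever $j:U\to A$ is injective.*

*Proof.* The table of $\circ$ arises from that of $U$ by replacing each entry with a Latin square, so it is Latin.

An associative triple projects to an associative triple $(u,v,w)$ of $U$. If the projection is nonconstant, then by (1) all four products use the second rule, and the two second coordinates differ by (2). So the projection is constant. The triple then lies in a copy of $(A,\cdot)$ and is itself constant.

For $c(u,v)=j(u)$, condition (2) says $uv\ne v$, which holds because $u\ne v$. ∎

**Corollary 2 (product rule).** *If there is an MNQ of order $m$ and $3\le k\le m$, then there is one of order $km$.*

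*Proof.* We need an idempotent quasigroup of each order at least 3. For odd order $\ell$, take $uv=(u+v)/2$ on $\mathbb Z_\ell$. For order $\ell+1$, copy the entries of the cells $(u,u+1)$ into a new row and a new column, and put a new symbol in those cells and in the new corner. ∎

## 3. The sum rule

**Lemma 3 (sum rule).** *Suppose there are MNQs of orders $m$ and $t$, where $m\ge9$, $m\not\equiv2\pmod4$ and $2\le t\le3\lfloor m/2\rfloor$. Then there is an MNQ of order $9m+t$.*

We build a product of order $9m$ over $\mathbb Z_3^2$ and adjoin $t$ elements along $t$ disjoint transversals. This is the classical method of *prolongation* [1, 9], with the new symbols shifted cyclically among the transversals. The transversals are chosen so that, in every associativity equation involving a new element, the variables cancel and leave a nonzero constant.

*Proof.*

**Step 1: constants.** Let $R$ be the product of the finite fields whose orders are the maximal prime-power divisors of $m$. Each factor has at least three elements, so there are $a_0,a_1,a_2\in R$ whose differences are units. Read subscripts modulo 3 and put
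$$p_i=a_i-a_{i-1}.$$
The $p_i$ are units, and $p_0+p_1+p_2=0$.

The involution $f\mapsto1-f$ of $R$ has at most one fixed point. Choosing one element from each of its 2-cycles gives a set $F$ of size $\lfloor m/2\rfloor$ with
$$f+f'\ne1\qquad\text{for all }f,f'\in F. \tag{3}$$

Let $H=\{0,\dots,t-1\}$ carry an MNQ operation, and write $h^+=h+1 \bmod t$. Colour $h$ with $\delta_h=h\bmod3$, except that $\delta_{t-1}=1$ if $t\equiv1\pmod 3$. Put $d_h=(1,\delta_h)\in\mathbb Z_3^2$. Then
$$d_{h^+}\ne d_h\qquad\text{for all }h\in H. \tag{4}$$
Each colour is used at most $\lceil t/3\rceil\le|F|$ times. So we can choose $f_h\in F$ such that the pairs $(d_h,f_h)$ are distinct.

**Step 2: an MNQ of order $9m$.** Let $U=\mathbb Z_3^2$ with $uv=-u-v$. This is a commutative idempotent quasigroup. Since $(uv)w=u+v-w$ and $u(vw)=-u+v+w$, its associative triples are those with $w=u$. So (2) reads
$$c(u,v)+c(uv,u)\ne c(v,u)+c(u,uv),$$
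and this is unaffected by adding a symmetric function to $c$.

Call the first coordinate of $u$ its *layer*. Start with $c(u,v)=j(u)$ for an injection $j:U\to R$, and add a symmetric function so that
$$c(u,v)=p_{i-1}a_i\quad\text{whenever $u$ is in layer $i$ and $v$ is in layer $i+1$.}$$
This is possible because $(u,v)$ and $(v,u)$ are never both of this kind. Lemma 1 gives an MNQ $(X,\circ)$ on $X=U\times R$.

**Step 3: transversals.** If $x=(u,r)\in X$ and $u$ is in layer $i$, we say that $x$ is in layer $i$ and use the coordinates
$$\bar x=u,\qquad \hat x=r/p_i .$$
For $h\in H$, let $T_h$ be the set of cells $(x,y)\in X^2$ such that
$$\bar y-\bar x=d_h,\qquad \hat y-\hat x=p_{i-1}f_h,\qquad\text{where $i$ is the layer of $x$.} \tag{5}$$
The sets $T_h$ are disjoint, since the pairs $(d_h,f_h)$ are distinct.

For $(x,y)\in T_h$, the entry $s=x\circ y$ lies in layer $i-1$, and
$$p_{i-1}\hat s=p_i\hat x+p_{i+1}\hat y+p_{i-1}a_i .$$
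Substituting (5) and using $p_0+p_1+p_2=0$, we get
$$\bar s=\bar x-d_h=\bar y+d_h,\qquad \hat s=a_i+p_{i+1}f_h-\hat x=a_i-p_if_h-\hat y. \tag{6}$$
By (5) and (6), $T_h$ meets every row, column and symbol exactly once.

**Step 4: the new quasigroup.** Define $*$ on the disjoint union $X\cup H$ as follows.

- On $H$, use the given MNQ operation.
- For $(x,y)\in T_h$, put $x*h=h*y=x\circ y$ and $x*y=h^+$.
- For all other $(x,y)\in X^2$, put $x*y=x\circ y$.

In an old row, $t$ entries move to the new columns and are replaced by the $t$ elements of $H$. A new row $h$ contains the entries of $T_h$ followed by a row of $H$. The same holds for columns, so $*$ is a quasigroup operation.

By (6), for $x$ in layer $i$,
$$\overline{x*h}=\bar x-d_h,\qquad \widehat{x*h}=a_i+p_{i+1}f_h-\hat x, \tag{7}$$
$$\overline{h*x}=\bar x+d_h,\qquad \widehat{h*x}=a_{i-1}-p_{i-1}f_h-\hat x. \tag{8}$$
Thus multiplying by an element of $H$ on the left raises the layer by one, and on the right lowers it by one. For $x,y\in X$, either $x*y\in X$ and $\overline{x*y}=-\bar x-\bar y$, or $x*y\in H$ and $y$ is one layer above $x$.

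**Step 5: associative triples.** Suppose that a nonconstant triple is associative, and let $w$ be the common value of its two products. The triple does not lie inside $H$. Below, $x,y,z\in X$ and $g,h\in H$.

*Type $(g,h,x)$.* The two products lie one and two layers above $x$, so they differ. For type $(x,g,h)$ they lie two and one layers below $x$.

*Type $(h,x,y)$.* If $x*y\in X$, then $w\in X$ and
$$-\bar x-d_h-\bar y=\bar w=-\bar x-\bar y+d_h,$$
which is false. If $x*y\in H$, then $w\in H$. Then $y$ is one layer above both $x$ and $h*x$, which is impossible.

*Type $(x,y,h)$.* If $x*y\in X$, we get the same false equation. If $x*y\in H$, then both $y$ and $y*h$ are one layer above $x$, which is impossible.

*Type $(g,x,h)$.* Let $x$ be in layer $i$. By (7) and (8),
$$\widehat{(g*x)*h}=\hat x+p_{i-1}(f_g+f_h-1),\qquad \widehat{g*(x*h)}=\hat x-p_{i+1}(f_g+f_h-1).$$
The difference is $p_i(1-f_g-f_h)$, which is nonzero by (3).

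*Type $(x,h,y)$.* If $w\in X$, then $-\bar x+d_h-\bar y=-\bar x-\bar y-d_h$, which is false. If $w=g^+\in H$, then $(x*h,\,y)$ and $(x,\,h*y)$ both lie in $T_g$. So $x$ and $y$ lie in the same layer $i$, and (5), (7) and (8) give
$$\hat x+\hat y=a_i+p_{i+1}(f_g+f_h),\qquad \hat x+\hat y=a_{i-1}-p_{i-1}(f_g+f_h).$$
The right sides again differ by $p_i(1-f_g-f_h)\neq0$.

*Type $(x,y,z)$.* There are five possibilities.

- Both $x*y$ and $y*z$ lie in $H$. If $x$ is in layer $i$, then $z$ is in layer $i+2$. So $(x*y)*z$ is in layer $i$, while $x*(y*z)$ is in layer $i-1$.
- $x*y=h^+$ and $y*z\in X$. Then $w\in X$ and $\bar z+d_{h^+}=\bar w=-\bar x+\bar y+\bar z=\bar z+d_h$, contrary to (4).
- $x*y\in X$ and $y*z=h^+$. Then $w\in X$ and $\bar x-d_{h^+}=\bar w=\bar x+\bar y-\bar z=\bar x-d_h$, contrary to (4).
- Both lie in $X$, and $w=h^+\in H$. Applying (5) to $(x*y,\,z)$ and to $(x,\,y*z)$ gives $d_h=\bar x+\bar y+\bar z=-d_h$, which is false.
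- Both lie in $X$, and $w\in X$. Then the triple is associative in the MNQ $(X,\circ)$, so it is constant.

Every case is contradictory, so $(X\cup H,*)$ is an MNQ. ∎

## 4. The seeds

Let $G$ be a finite abelian group. Let $\psi$ be an *orthomorphism* of $G$, meaning that $\psi$ and $x\mapsto\psi(x)-x$ are both permutations, and suppose $\psi(0)=0$. Then $xy=x+\psi(y-x)$ defines an idempotent quasigroup. For the triple $(x,\,x+u,\,x+u+v)$, the two products differ by
$$\Delta(u,v)=\psi(u)+\psi\bigl(u+v-\psi(u)\bigr)-\psi\bigl(u+\psi(v)\bigr).$$
By (1), the quasigroup is an MNQ exactly when
$$\Delta(u,v)\ne0\qquad\text{for all }u\ne0\text{ and all }v. \tag{T}$$
The seeds are the 49 orthomorphisms in Tables 1 and 2. Each satisfies (T).

### Fields

As in [4, 8], take $G=\mathbb F_q$ and let $\psi(x)=ax$ if $x$ is a square and $\psi(x)=bx$ otherwise. This is an orthomorphism when $ab$ and $(a-1)(b-1)$ are nonzero squares, which holds for every entry below.

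**Table 1.** *All primes from 13 to 151, the primes 179, 181, 211, 409, 431, and the squares 9, 25, 49, 121.*

| $q$ | $a,b$ | $q$ | $a,b$ | $q$ | $a,b$ | $q$ | $a,b$ |
|---|---|---|---|---|---|---|---|
| 13 | 6, −5 | 47 | 3, 8 | 89 | 14, −13 | 137 | 24, −23 |
| 17 | 4, 8 | 53 | 19, −18 | 97 | 14, −13 | 139 | 7, 30 |
| 19 | 5, 6 | 59 | 4, 21 | 101 | 29, −28 | 149 | 11, −10 |
| 23 | 3, 9 | 61 | 24, −23 | 103 | 2, 8 | 151 | 2, 5 |
| 29 | 3, −2 | 67 | 10, 16 | 107 | 12, 14 | 179 | 5, 17 |
| 31 | 5, 20 | 71 | 3, 25 | 109 | 18, −17 | 181 | 8, −7 |
| 37 | 18, −17 | 73 | 21, −20 | 113 | 47, −46 | 211 | 5, 20 |
| 41 | 7, −6 | 79 | 10, 26 | 127 | 17, 18 | 409 | 38, −37 |
| 43 | 10, 17 | 83 | 4, 28 | 131 | 5, 13 | 431 | 2, 12 |
| 9 | $2+i,\ 2-i$ | 25 | $2+\sqrt2,\ -\sqrt2$ | 49 | $2+3i,\ -1-3i$ | 121 | $6+2i,\ 6-2i$ |

Here $i^2=-1$. The entries for $q=17,19,25,37,49,79$ appear in [4].

Since $\Delta(\lambda u,\lambda v)=\lambda\Delta(u,v)$ for every square $\lambda$, it is enough to test (T) for $u=1$ and for one nonsquare $u$. For example, the whole test for $q=13$ is:

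| $v$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Delta(1,v)$ | 12 | 4 | 3 | 7 | 6 | 3 | 4 | 8 | 11 | 12 | 5 | 5 | 11 |
| $\Delta(2,v)$ | 7 | 4 | 8 | 2 | 8 | 9 | 7 | 3 | 1 | 4 | 10 | 4 | 11 |

There is a shortcut for checking larger $q$ by hand. If $\psi$ uses the multipliers $\alpha,\beta,\gamma,\varepsilon\in\{a,b\}$ at $u$, $v$, $u+v-\psi(u)$ and $u+\psi(v)$ respectively, then
$$\Delta(u,v)=(\alpha+\gamma-\alpha\gamma-\varepsilon)u+(\gamma-\beta\varepsilon)v .$$
So one can solve the 16 linear equations $\Delta=0$ and check that no solution with $u\neq0$ has the assumed pattern of squares and nonsquares. Table 1 was checked by hand in this way.

### Other groups

The following nine orthomorphisms were found and verified by Drápal and Wanless [4, §5]. They are reproduced in full so that (T) can be tested on them directly. Each entry of a cycle maps to the next, and $0$ is fixed. We write $x_y$ for $(x,y)$ and $x_{yzw}$ for $(x,y,z,w)$.

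**Table 2.** *Orders 16, 20, 21, 24, 28, 32, 33, 35, 55.*

- $\mathbb Z_8\times\mathbb Z_2$: $(0_1,1_0,4_1,7_1,5_0,2_1)$ $(1_1,6_1,5_1,7_0,3_1,3_0,4_0,6_0,2_0)$

- $\mathbb Z_{10}\times\mathbb Z_2$: $(0_1,4_0)$ $(1_0,1_1,6_1)$ $(2_0,4_1,2_1,9_1,6_0,5_1,3_0,5_0,8_1,9_0)$ $(3_1,7_1)$ $(7_0,8_0)$

- $\mathbb Z_{21}$: (1,2) (3,8,17,13,19,9,6,4,12,16,10,20,15,18,11) (5,7,14)

- $\mathbb Z_{12}\times\mathbb Z_2$: $(0_1,3_1,7_0,7_1,6_1,2_0,3_0,1_1,6_0,8_0,5_0,9_0,10_1,1_0)$ $(2_1,4_0,10_0,5_1,11_0,8_1,4_1,11_1,9_1)$

- $\mathbb Z_{14}\times\mathbb Z_2$: $(0_1,12_1,2_0,3_0,1_1,9_0,8_0,11_1,7_1,4_1,5_0,2_1,11_0,13_1,$ $6_1,13_0,5_1,9_1,3_1,8_1,4_0,6_0,12_0,7_0,10_0,10_1,1_0)$

- $\mathbb Z_4\times\mathbb Z_2^3$: $(0_{001},3_{110},0_{010},0_{111},2_{000})$ $(0_{011},2_{011},3_{001},2_{001},2_{010},1_{110},1_{000})$ $(0_{100},3_{010})$ $(0_{101},1_{010},3_{000},2_{101},2_{111},3_{111},2_{110})$ $(0_{110},1_{011},1_{100})$ $(1_{001},1_{101},3_{011},1_{111},2_{100},3_{101},3_{100})$

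- $\mathbb Z_{33}$: (1,2) (3,5) (4,15) (6,23) (7,14) (8,29) (9,27) (10,19) (11,21) (12,32) (13,16) (17,31) (18,26) (20,24) (22,28) (25,30)

- $\mathbb Z_{35}$: (1,2) (3,5) (4,8) (6,16) (7,19) (9,33) (10,15) (11,24) (12,30) (13,28) (14,23) (17,31) (18,34) (20,27) (21,29) (22,25) (26,32)

- $\mathbb Z_{55}$: (1,9) (2,44) (3,35) (4,15) (5,25) (6,33) (7,41) (8,22) (10,20) (11,37) (12,27) (13,32) (14,31) (16,38) (17,18) (19,28) (21,23) (24,36) (26,50) (29,54) (30,46) (34,52) (39,43) (40,45) (42,49) (47,53) (48,51)

Even without the 16-equation shortcut, testing both tables takes fewer than 17,000 evaluations of $\Delta$ and involves no search.

## 5. Proof of Theorem B

Call an integer *good* if it is at least 9, is not congruent to $2$ modulo $4$, and is not in $E_1$.

Let $n\ge9$ lie outside $E_1\cup E_2$, and suppose that $n$ is not the order of a seed. By induction, every good number below $n$ is the order of an MNQ. By Corollary 2 and Lemma 3, it is enough to write
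$$n=km\quad(3\le k\le m)\qquad\text{or}\qquad n=9m+t\quad(t\le3\lfloor m/2\rfloor),$$
with $m$ and $t$ good.

**Case 1: $n$ is even and $n\ge224$.** Write $n=9m+t$ with $m$ and $t$ odd and $17\le t\le33$. Then $m\ge23$, so $t\le3\lfloor m/2\rfloor$. Both numbers are good unless $m=77$. In that case use $n=9\cdot75+(t+18)$.

**Case 2: $n\equiv2\pmod4$ and $n<224$.** Since $n\notin E_2$, either $n=6m$ with $m$ good, or $n=10m$ with $m\in\{13,17,19\}$, or $n$ is one of
$$90=9\cdot9+9,\quad 134=9\cdot13+17,\quad 166=9\cdot17+13,\quad 194=9\cdot19+23,$$
$$202,\ 206,\ 214,\ 218=9\cdot21+(13,\ 17,\ 25,\ 29).$$

**Case 3: $n$ is odd and composite, or $4\mid n$ and $n<224$.** For odd $n$, let $k$ be its least prime factor. For even $n$, let $k=8$ if $n\equiv8\pmod{16}$, and $k=4$ otherwise. Then $m=n/k\not\equiv2\pmod4$, and we are done if $m$ is good.

Otherwise $m<9$ or $m\in E_1$. Apart from orders of seeds and members of $E_1$, this leaves
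$$45=5\cdot9,\quad 231=11\cdot21,\quad 385=11\cdot35,\quad 539=11\cdot49,$$
$$48=3\cdot16,\quad 60=3\cdot20,\quad 120=5\cdot24,\quad 160=10\cdot16,\quad 176=11\cdot16 .$$

**Case 4: $n$ is prime.** Then $n\ge157$. Write $n=9m+t$ as follows.

- If $n\equiv1,5,7,11\pmod{18}$, take $t=28,32,16,20$ respectively. Then $m$ is odd.
- Otherwise take $t=n\bmod36\in\{13,17,31,35\}$. Then $4\mid m$.

In each case $t$ is good, and $t\le3\lfloor m/2\rfloor$ when $m\ge23$. So we are done unless $m\le21$ or $m\in\{40,44,56,77,88\}$.

If $m\le21$, then $n\le221$. The primes from 157 to 221 that are not in Table 1 are
$$157,\ 163,\ 167=9\cdot16+(13,\ 19,\ 23),\qquad 173=9\cdot17+20,$$
$$191=9\cdot19+20,\qquad 193,\ 197,\ 199=9\cdot20+(13,\ 17,\ 19).$$

The five other values of $m$ give twenty numbers $9m+t$. The primes among them are 409 and 431, which are in Table 1, and
$$373=9\cdot36+49,\qquad 521=9\cdot52+53,\qquad 709=9\cdot73+52,$$
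$$809,\ 823,\ 827=9\cdot84+(53,\ 67,\ 71).$$

This proves Theorem B, and hence Theorem A. ∎

## References

1. R. H. Bruck, Some results in the theory of quasigroups, *Trans. Amer. Math. Soc.* 55 (1944), 19–52.
2. A. Drápal and P. Lisoněk, Maximal nonassociativity via nearfields, *Finite Fields Appl.* 62 (2020), 101610.
3. A. Drápal and V. Valent, Extreme nonassociativity in order nine and beyond, *J. Combin. Des.* 28 (2020), 33–48.
4. A. Drápal and I. M. Wanless, Maximally nonassociative quasigroups via quadratic orthomorphisms, *Algebraic Combinatorics* 4 (2021), 501–515; arXiv:1912.07040.
5. A. Drápal and I. M. Wanless, On the number of quadratic orthomorphisms that produce maximally nonassociative quasigroups, *J. Aust. Math. Soc.* 115 (2023), 311–336.
6. O. Grošek and P. Horák, On quasigroups with few associative triples, *Des. Codes Cryptogr.* 64 (2012), 221–227.
7. T. Kepka, A note on associative triples of elements in cancellation groupoids, *Comment. Math. Univ. Carolin.* 21 (1980), 479–487.
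8. P. Lisoněk, Maximal nonassociativity via fields, *Des. Codes Cryptogr.* 88 (2020), 2521–2530.
9. V. A. Shcherbacov, Prolongations of quasigroups, arXiv:1507.05608.
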